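\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Inj}{\operatorname{Inj}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\T}{\mathsf T}

\title{Optimal Polynomial-Time Tests for Planted Subgraph Detection:\\ Rounding and Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A detection problem has a hard phase when some test solves it but no efficient test does. Planted cliques are believed to have one, whereas Massouli\'e, Stephan, and Towsley (COLT 2019)~\cite{MST19} found none for paths and stars planted in sparse random graphs. Elimelech and Huleihel (2025)~\cite{EH25} asked which planted graphs have a hard phase. In sparse random graphs, this question has been open even for trees.

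We prove that no graph $\Gamma$ of bounded treewidth has a hard phase in $G(n,c/n)$. For every fixed $c>0$, we give a randomized polynomial-time test whose error probability is within $1/n$ of that of the likelihood-ratio test. The size and the degrees of $\Gamma$ are arbitrary, and its edges may be noisy. If $\Gamma$ has $O(\sqrt{n\log n})$ vertices, the same holds at every edge density and for arbitrary edge-weight distributions. In contrast, every minor-closed class of unbounded treewidth contains planted graphs that are detectable but have vanishing advantage at degree $\Omega((\log n)^{3/2})$.

The proof turns the cutting argument of Chen and Li (2026)~\cite{CL26} into the analysis of an algorithm. We count embeddings of $\Gamma$ by dynamic programming and keep the tables small by random rounding. Cutting along a tree decomposition bounds the variance by counts of smaller pieces, and the rounding scale pays for the vertices that the pieces share. On every input, the algorithm either estimates the likelihood ratio or finds a piece whose count is too large for the null model.
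\end{abstract}

\tableofcontents

\section{Introduction}

A hypothesis testing problem has two limits. The statistical limit is set by the likelihood-ratio test, and the computational limit by the best test that runs in polynomial time. Parameters between the two form a \emph{hard phase}. The standard example is a clique planted in $G(n,1/2)$. It can be detected once it has $(2+\varepsilon)\log_2 n$ vertices, but every known efficient test needs order $\sqrt n$ vertices \cite{Jer92,AKS98}. There are general methods for arguing that a hard phase is present, notably average-case reductions \cite{BB20} and low-degree lower bounds \cite{Hop18,Wei25}. Its absence is usually proved one model at a time, by computing the statistical threshold and exhibiting a simple statistic that reaches it. This approach gives nothing when the threshold is unknown.

That is the situation for most graphs planted in a sparse random graph. Massouli\'e, Stephan, and Towsley \cite{MST19} posed the problem of detecting a given graph in $G(n,c/n)$, in both its statistical and its polynomial-time form. They found no hard phase for stars and paths, and they located the threshold for complete $D$-ary trees when $c$ is small. For larger $c$, they left open the case of $D$-ary trees with $o(\sqrt n)$ vertices. Elimelech and Huleihel \cite{EH25} later considered arbitrary planted graphs and made the existence of a hard phase one of their guiding questions.

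\begin{question}
For which planted graphs do polynomial-time tests reach the statistical limit? In particular, can a tree planted in $G(n,c/n)$ have a hard phase?
\end{question}

Elimelech and Huleihel answer the first question on the polynomial scale when the edge density is constant, with low-degree evidence for hardness. At vanishing densities, their bounds match for many families but not in general. For Gaussian observations, Choi, Patil, and Rinaldo \cite{CPR26} rule out a gap for stars, paths, and cycles, up to subpolynomial factors in the signal strength. These results do not cover an arbitrary tree in $G(n,c/n)$. The optimal test is also not directly available. It counts copies of the planted graph, and deciding whether this count is zero is NP-hard already for paths with $\sqrt n$ vertices.

Recent work of Chen and Li \cite{CL26} points to treewidth as the relevant parameter. They prove that, for planted graphs of small treewidth, a vanishing low-degree advantage implies statistical indistinguishability after noise. Their idea is to cut a large subgraph into pieces that share few vertices. Each shared vertex costs a factor of $n$, and the noise supplies a damping factor that pays for it.

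We use this idea to show that bounded treewidth excludes a hard phase in $G(n,c/n)$. The damping now comes from a parameter of an algorithm, so no noise is needed. We never determine the detection threshold. We compare our test directly with the likelihood-ratio test, and the comparison is valid inside critical windows as well.

\subsection{The Planted-Subgraph Model and Main Results}

Let $\Gamma$ be a graph without isolated vertices, known to the tester. Throughout, it has $k\le n$ vertices and treewidth $t\ge1$. The null distribution is $Q=G(n,p)$. To sample from the planted distribution $P$, we keep each edge of $\Gamma$ independently with probability $\rho\in(0,1]$, place the result in $[n]$ by a uniformly random injection, and take the union with an independent copy of $G(n,p)$. The case $\rho=1$ is the model of \cite{MST19}, and $\rho=1-\varepsilon$ is the noised model of \cite{CL26}.

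For a prior probability $\pi\in(0,1)$ of the planted hypothesis, the risk of a test $\psi$ and the optimal risk are
\[
R_\pi(\psi)=(1-\pi)\,Q(\psi=1)+\pi\,P(\psi=0),
\qquad R_\pi^*=\inf_\psi R_\pi(\psi).
\]
The infimum is over all tests, efficient or not. In particular, $R^*_{1/2}=\frac12(1-\|P-Q\|_{\mathrm{TV}})$.

\begin{theorem}[Sparse Regime]\label{thm:sparse}
Let $p=c/n\le1/2$ and $\delta,\pi\in(0,1)$. There is a randomized test $\psi$ that runs in time
\[
n^{O(t)}\,(2/\delta)^{O((c+1)/\rho^2)}
\]
and satisfies $R_\pi(\psi)\le R_\pi^*+\delta$.
\end{theorem}

The constants in $O(\cdot)$ are absolute, and a single algorithm works for all $\Gamma$, which it takes as input.

\paragraph{Consequences of Theorem~\ref{thm:sparse}.}
Fix $c$, $\rho$, and $t$, and take $\delta=1/n$. For every sequence of planted graphs of treewidth at most $t$, strong detection is then possible in polynomial time whenever it is possible at all, and the same is true of weak detection. This answers the second part of the question in the negative. It covers all forests, including the $D$-ary trees left open in \cite{MST19}, and all outerplanar and series--parallel graphs. The average degree may also grow. The running time stays polynomial for $c=o(\log n)$ with a suitable $\delta=o(1)$, and for $c=O(\log n)$ with any fixed $\delta$. Finally, since $P$ and $Q$ are easy to sample, running the test on simulated inputs estimates $\|P-Q\|_{\mathrm{TV}}$ in polynomial time. So one can efficiently compute how detectable a given tree is.

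Our second result holds at every density and in a more general model. Let $\lambda_1\ll\lambda_0$ be probability measures on an arbitrary space, and observe a variable $Y_e$ for each $e\in\binom{[n]}2$. Under $Q$, these variables are independent with law $\lambda_0$. Under $P$, the variables on a uniformly random copy of $\Gamma$ have law $\lambda_1$ instead. The algorithm is given the numbers
\[
W_e=\frac{d\lambda_1}{d\lambda_0}(Y_e).
\]
For the graph model above, $W_e=1-\rho+\rho Y_e/p$. Taking $\lambda_0=N(0,1)$ and $\lambda_1=N(\mu,1)$ gives the combinatorial testing problem of \cite{ABDL10} for the class of copies of $\Gamma$. Write $L=dP/dQ$.

\begin{theorem}[Arbitrary Densities and Edge Laws]\label{thm:general}
For $\delta\in(0,1)$, there is a randomized algorithm that runs in time
\[
n^{O(t)}\,\delta^{-O(1)}\,e^{O(k^2/n)}
\]
and outputs $\widehat L\in[0,\infty]$ such that $Q(|\widehat L-L|>\delta)\le\delta$. Moreover, for every $\pi\in(0,1)$, the test $\psi=\one\{\pi\widehat L>1-\pi\}$ satisfies $R_\pi(\psi)\le R_\pi^*+\delta$.
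\end{theorem}

For bounded $t$ and $k=O(\sqrt{n\log n})$, the running time is polynomial in $n$ and $1/\delta$. In the graph model with $\rho=1$, the ratio $L$ is the number of copies of $\Gamma$ divided by its expectation. The theorem therefore also counts copies of $\Gamma$ in $G(n,p)$, at any density, up to $\delta$ times their expected number.

\begin{remark}[Necessity of a Treewidth Condition]
Replacing $n^{O(t)}$ by $n^{o(t)}$ in Theorem~\ref{thm:general} would detect a planted clique on $\lceil3\log_2n\rceil$ vertices in time $n^{o(\log n)}$, which is believed to be impossible. There is also evidence that bounded treewidth is the exact dividing line among minor-closed classes. Such a class either has bounded treewidth or contains every grid \cite{RS86}, and Theorem~\ref{thm:grid} exhibits a planted grid that is detectable but has vanishing advantage at degree $\Omega((\log n)^{3/2})$. This is a lower bound for polynomials only, and such bounds do not always extend to algorithms \cite{BHJK25,Mao26}.
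\end{remark}

Our bounds are not polynomial when both $np=\omega(\log n)$ and $k=\omega(\sqrt{n\log n})$, and we leave that range open. We do not treat recovery of the planted copy, and we have not optimized the exponents.

\subsection{Related Work}

\paragraph{Comparison with \cite{CL26}.}
Chen and Li prove an implication between two lower bounds. Their hypothesis is that a low-degree second moment is small. When it fails, their results do not say whether detection is possible or whether it is easy, and they do not analyze a test. We take two tools from their proof. One is the bound on the vertex overlap created by cutting a subcubic tree decomposition. The other is the injection that restricts a pair of copies to its pieces. Lemmas~\ref{lem:regions}(a) and~\ref{lem:product} are versions of these for weighted embeddings. We apply them with the observation held fixed, to a second moment over the coins of an algorithm. For this reason we need no bound on $\E_Q L^2$.

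\paragraph{Planted-Subgraph Detection.}
Besides the works discussed above, Yu, Zadik, and Zhang \cite{YZZ24} show that star counts are optimal among constant-degree polynomials in dense graphs. Addario-Berry, Angel, Lugosi, R\'acz, and Schramm \cite{AALRS26} find no gap for perfect matchings and uniform spanning trees when the null density is adjusted to hide the edge count. Addario-Berry, Broutin, Devroye, and Lugosi \cite{ABDL10} raise the problem of computing the optimal test. They observe that existing algorithms approximate it for two special classes, bipartite perfect matchings and the class of all spanning trees.

\paragraph{Treewidth and Approximate Counting.}
Color coding \cite{AYZ95,AR02} approximately counts copies of $\Gamma$ in time $2^{O(k)}n^{O(t)}$. It underlies many tests based on subgraph counts, from \cite{HS17} to the planted-clique algorithms of Kunisky and Mao \cite{KM26}, but it is polynomial only for $k=O(\log n)$. F\"urer and Kasiviswanathan \cite{FK14} count larger patterns, such as bounded-degree forests, in almost all graphs. A guarantee for typical graphs is not enough here, because planted inputs may be atypical under the null.

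\paragraph{Sequential Monte Carlo.}
The estimator we use is assembled from known parts. Joining sampled pieces and discarding collisions is the dimerization method for self-avoiding walks \cite{Ale69}. Controlling a population of weighted partial solutions goes back to \cite{AV94,Gra97}, and our rounding rule is an independent version of the one in \cite{FC03}. Population methods on trees appear in divide-and-conquer sequential Monte Carlo \cite{LJN17,KCJ21} and in approximate counting for tree automata \cite{ACJR21}. Expanding the variance according to where two particles coincide is also standard \cite{CDG11}. Closest in spirit is the algorithm of Randall and Sinclair \cite{RS00} for self-avoiding walks on a lattice, which tests the hypothesis on which its own efficiency depends. What we add is a variance bound in terms of polynomially many subgraph counts, together with the observation that a failure of this bound is itself grounds for rejecting the null.

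\section{Technical Overview}

For a graph $H$ with at most $n$ vertices, define the normalized count
\begin{equation}\label{eq:Z}
Z(H)=n^{-|V(H)|}\sum_{\phi:V(H)\hookrightarrow[n]}\ \prod_{uv\in E(H)}W_{\phi(u)\phi(v)},
\end{equation}
where the sum is over injective maps. The likelihood ratio is $Z(\Gamma)$ times a known factor of at most $e^{k^2/n}$. We cannot hope to approximate $Z(\Gamma)$ multiplicatively on all inputs, but a test needs less. A small additive error is enough. Moreover, $\E_QZ(H)\le1$ for every $H$, so a test may reject the null as soon as it sees that some $Z(H)$ from a fixed list is very large.

\subsection{A Rounded Dynamic Program}

Without the injectivity constraint, \eqref{eq:Z} could be computed by dynamic programming over a tree decomposition. With the constraint, each table must record entire partial embeddings, and there are exponentially many. We keep the tables small by rounding. After each step, an entry whose normalized weight is below $\tau$ is either raised to $\tau$ or deleted, with probabilities that preserve its mean. The resulting estimate is unbiased. A table of total normalized weight at most $\Lambda$ has at most $\Lambda/\tau$ entries, and a table of larger weight lets us reject the null.

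\subsection{Pairs of Embeddings and the Interface Budget}

The second moment of the estimate is a sum over pairs of embeddings. Two embeddings are correlated only if they agree on a piece of $\Gamma$ that was rounded. Suppose that they agree on $m$ such pieces $H_1,\dots,H_m$, and let $H_0$ be the rest of $\Gamma$. We restrict the pair to these pieces and forget that the restrictions must fit together. Each cut duplicates at most $t+1$ vertices in each of the two embeddings, so the total contribution of such pairs is at most
\begin{equation}\label{eq:overview}
\bigl(\tau\, n^{2(t+1)}\bigr)^{m}\,Z(H_0)^2\prod_{i=1}^mZ(H_i).
\end{equation}
The factor $\tau$ plays the role that noise plays in \cite{CL26}. Every cut brings one factor of $\tau$, and we are free to make $\tau$ polynomially small.

\subsection{A Minimal Heavy Piece}

Two difficulties remain. There are exponentially many possibilities for $H_0$, and the counts in \eqref{eq:overview} are unknown. For the first, we cut again. Every $H_0$ splits into at most $m+1$ \emph{basic} pieces, which come from subtrees of the decomposition with at most three boundary edges. There are only $O(n^3)$ basic pieces. If all of them have count at most $\Lambda$, then the terms \eqref{eq:overview} sum to a small quantity once $\tau\le(n^{t+1}\Lambda)^{-O(1)}$.

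For the second difficulty, we run the estimator on every basic piece. If some basic piece has count larger than $\Lambda$, consider a minimal one. Its variance involves only smaller basic pieces, whose counts are at most $\Lambda$. Its count is therefore estimated accurately, and the algorithm notices that it is large. This argument holds for every input $W$. That matters when $P$ and $Q$ are nearly singular, since accuracy under $Q$ then says nothing about the power of the test.

\subsection{Large Planted Graphs in the Sparse Regime}

The factor $e^{k^2/n}$ is polynomial only when $k=O(\sqrt{n\log n})$. In $G(n,c/n)$, however, the number of edges fluctuates on the scale $\sqrt n$. A larger planted graph is therefore detected by counting edges, and every $\Gamma$ is covered by one of the two tests.

\section{Preliminaries}

\subsection{Notation and Conventions}

We write $[n]=\{1,\dots,n\}$ and $(n)_k=n(n-1)\cdots(n-k+1)$, and we use natural logarithms. Subgraphs of $\Gamma$ are allowed to have isolated vertices, except in the appendix. Probabilities involving a randomized algorithm include its coins, which are independent of the observation.

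Running times count arithmetic operations, comparisons, and biased coin flips. Every table entry below is a product of polynomially many weights $W_e$ and rounding scales. For rational inputs, the bit complexity is therefore larger only by a factor polynomial in the running time and the input length, with coin flips simulated to high accuracy.

\subsection{The Likelihood Ratio}

\begin{lemma}\label{lem:lr}
We have $L=\frac{n^k}{(n)_k}Z(\Gamma)$ and $\frac{n^k}{(n)_k}\le e^{k^2/n}$. Moreover, $\E_QZ(H)\le1$ for every subgraph $H$ of $\Gamma$.
\end{lemma}

\begin{proof}
Given the planted injection $\phi$, the density of the observation with respect to $Q$ is $\prod_{uv\in E(\Gamma)}W_{\phi(u)\phi(v)}$. Averaging over the $(n)_k$ injections gives the formula for $L$. With $a=k/n$,
\[
\log\frac{n^k}{(n)_k}=-\sum_{j=0}^{k-1}\log\Bigl(1-\frac jn\Bigr)
\le -n\int_0^a\log(1-x)\,dx
=n\bigl(a+(1-a)\log(1-a)\bigr)\le na^2 .
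\]
Under $Q$, the $W_e$ are independent with mean one. An injection sends distinct edges to distinct pairs, so each product in \eqref{eq:Z} has mean one. There are at most $n^{|V(H)|}$ of them.
\end{proof}

Every test satisfies $R_\pi(\psi)=\pi+\E_Q[(1-\pi-\pi L)\psi]$. Hence $\psi^*=\one\{\pi L>1-\pi\}$ is optimal, and
\begin{equation}\label{eq:excess}
R_\pi(\psi)-R_\pi^*=\E_Q\bigl[\,|\pi L-(1-\pi)|\cdot\one\{\psi\ne\psi^*\}\bigr].
\end{equation}

\subsection{Tree Decompositions and Regions}

A \emph{tree decomposition} of $\Gamma$ consists of a tree $\T$ and a set $B_x\subseteq V(\Gamma)$, called a bag, for each node $x$. Each edge of $\Gamma$ must be contained in a bag, and for each vertex of $\Gamma$, the nodes whose bags contain it must form a nonempty subtree. The treewidth $t$ is the least integer for which all bags can have size at most $t+1$.

Such a decomposition can be found in time $k^{O(t)}$ \cite{ACP87}. Merging adjacent nodes with nested bags leaves at most $k$ nodes. We then replace each node of degree $j\ge2$ by a path of $j$ nodes carrying the same bag, and attach one former neighbor to each. The resulting tree $\T$ has maximum degree at most $3$ and has $N\le2k\le2n$ nodes. We fix this decomposition and assign each edge of $\Gamma$ to one node whose bag contains it.

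For a set $S$ of nodes, let $V_S=\bigcup_{x\in S}B_x$, and let $E_S$ be the set of edges assigned to nodes of $S$. Let $\Inj(S)$ be the set of injective maps $V_S\to[n]$. For an injection $\phi$ whose domain contains $V_S$, put
\[
w_S(\phi)=\prod_{uv\in E_S}W_{\phi(u)\phi(v)},
\qquad\text{and let}\qquad
Z(S)=n^{-|V_S|}\sum_{\phi\in\Inj(S)}w_S(\phi).
\]
Thus $Z(S)$ is the count \eqref{eq:Z} for the subgraph $(V_S,E_S)$, and $Z(V(\T))=Z(\Gamma)$.

A \emph{region} is a nonempty set of nodes that is connected in $\T$. A \emph{boundary edge} of a region $S$ is an edge of $\T$ with exactly one end in $S$, and $b(S)$ denotes the number of boundary edges. We call $S$ \emph{basic} if $b(S)\le3$. In particular, $V(\T)$ is basic. Every basic region is a component of $\T$ after at most three edges are deleted, so there are at most $4N^3$ basic regions, and they can be listed in polynomial time.

\section{Rounded Embedding Counts and Proofs of the Main Results}

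In Sections~\ref{sec:product}--\ref{sec:algorithm}, $W$ is an arbitrary fixed array of nonnegative numbers. All probabilities there refer to the coins of the algorithm.

\subsection{Low-Interface Decomposition and the Product Bound}\label{sec:product}

We need two combinatorial facts about regions, which we prove in Section~\ref{sec:regions}.

\begin{lemma}\label{lem:regions}
Let $S$ be a region.
\begin{enumerate}
\item[(a)] If $S$ is partitioned into regions $S_1,\dots,S_m$, then $\sum_{i=1}^m|V_{S_i}|-|V_S|\le(t+1)(m-1)$.
\item[(b)] $S$ can be partitioned into at most $\max\{1,b(S)-2\}$ basic regions.
\end{enumerate}
\end{lemma}

Fix a number $\Lambda\ge2$ and put $M=n^{t+1}\Lambda$. We call a basic region $S$ \emph{heavy} if $Z(S)>\Lambda$.

\begin{lemma}\label{lem:product}
If a region $S$ contains no heavy region, then $Z(S)\le M^{\max\{1,\,b(S)-2\}}$.
\end{lemma}

\begin{proof}
Partition $S$ into basic regions $S_1,\dots,S_m$ as in Lemma~\ref{lem:regions}(b). The sets $V_{S_i}$ cover $V_S$, so restriction is an injective map from $\Inj(S)$ to $\prod_i\Inj(S_i)$. The sets $E_{S_i}$ partition $E_S$, so $w_S(\phi)=\prod_iw_{S_i}(\phi)$. Since all weights are nonnegative,
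\[
n^{|V_S|}Z(S)\le\prod_{i=1}^m n^{|V_{S_i}|}Z(S_i).
\]
Lemma~\ref{lem:regions}(a) now gives $Z(S)\le n^{(t+1)(m-1)}\Lambda^m\le M^m$.
\end{proof}

\subsection{The Estimator and Its Variance}

For $a\ge0$ and $s>0$, define a random variable $\rd_s(a)$ as follows. If $a\ge s$, it equals $a$. Otherwise it equals $s$ with probability $a/s$ and $0$ with the remaining probability. Its nonzero values are at least $s$, and
\begin{equation}\label{eq:rounding}
\E\,\rd_s(a)=a,\qquad \E\,\rd_s(a)^2\le a^2+sa.
\end{equation}

Fix $\tau>0$ and a region $S$, and root $S$ at a node $r$ chosen in some fixed way. For $x\in S$, let $S_x$ be the region consisting of $x$ and its descendants in $S$, and put $\tau_x=\tau n^{|V_{S_x}|}$. Working from the leaves to the root, we define two random functions on $\Inj(S_x)$:
\begin{equation}\label{eq:recursion}
\nu_x(\phi)=w_{\{x\}}(\phi)\prod_{y\text{ child of }x}\mu_y(\phi),
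\qquad
\mu_x(\phi)=\begin{cases}\rd_{\tau_x}\bigl(\nu_x(\phi)\bigr),&x\ne r,\\ \nu_x(\phi),&x=r.\end{cases}
\end{equation}
Here $\mu_y(\phi)$ denotes the value of $\mu_y$ at the restriction of $\phi$ to $V_{S_y}$. Each pair $(x,\phi)$ uses fresh coins. Put
\[
\widehat Z_x(S)=n^{-|V_{S_x}|}\sum_{\phi\in\Inj(S_x)}\mu_x(\phi),
\qquad \widehat Z(S)=\widehat Z_r(S).
\]

An \emph{antichain} is a subset $A\subseteq S\setminus\{r\}$ in which no node is a descendant of another. For an antichain $A$, the set $O_A=S\setminus\bigcup_{x\in A}S_x$ is a region containing $r$. Together with the regions $S_x$, $x\in A$, it partitions $S$.

\begin{lemma}\label{lem:moments}
For every $x\in S$, we have $\E\widehat Z_x(S)=Z(S_x)$. Moreover,
\begin{equation}\label{eq:variance}
\Var\widehat Z(S)\le\sum_{A\ne\emptyset}\bigl(\tau n^{2(t+1)}\bigr)^{|A|}\,Z(O_A)^2\prod_{x\in A}Z(S_x),
\end{equation}
where the sum is over nonempty antichains.
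\end{lemma}

\begin{proof}
The functions $\mu_y$ attached to different children of $x$ depend on disjoint sets of coins, so they are independent. By \eqref{eq:rounding} and induction from the leaves,
\[
\E\mu_x(\phi)=\E\nu_x(\phi)=w_{S_x}(\phi).
\]
Summing over $\phi$ proves the first claim.

Now let $\phi,\phi'\in\Inj(S)$, and let $I_x$ be the indicator that they agree on $V_{S_x}$. Suppose that $x\ne r$. Given $\nu_x$, different entries are rounded independently, so \eqref{eq:rounding} gives
\[
\E\bigl[\mu_x(\phi)\mu_x(\phi')\mid\nu_x\bigr]\le\nu_x(\phi)\nu_x(\phi')+I_x\,\tau_x\,\nu_x(\phi).
\]
Taking expectations and using independence of the children, we obtain
\begin{equation}\label{eq:step}
\E\bigl[\mu_x(\phi)\mu_x(\phi')\bigr]\le
w_{\{x\}}(\phi)\,w_{\{x\}}(\phi')\prod_{y\text{ child of }x}\E\bigl[\mu_y(\phi)\mu_y(\phi')\bigr]+I_x\,\tau_x\,w_{S_x}(\phi).
\end{equation}
For $x=r$, the same bound holds without the last term. We expand \eqref{eq:step} from the root downward. Choosing the last term at a node $x$ ends the expansion in $S_x$, so the nodes at which it is chosen form an antichain. Each antichain arises exactly once. Therefore
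\begin{equation}\label{eq:expansion}
\E\bigl[\mu_r(\phi)\mu_r(\phi')\bigr]\le\sum_A w_{O_A}(\phi)\,w_{O_A}(\phi')\prod_{x\in A}I_x\,\tau_x\,w_{S_x}(\phi).
\end{equation}

We sum \eqref{eq:expansion} over $\phi,\phi'\in\Inj(S)$ and divide by $n^{2|V_S|}$. The left side becomes $\E\widehat Z(S)^2$, and the empty antichain contributes exactly $Z(S)^2$. Fix $A\ne\emptyset$ and write $O=O_A$. On the pairs with $I_x=1$ for all $x\in A$, consider the map
\[
(\phi,\phi')\longmapsto\Bigl(\phi|_{V_O},\ \phi'|_{V_O},\ \bigl(\phi|_{V_{S_x}}\bigr)_{x\in A}\Bigr)
\in\Inj(O)^2\times\prod_{x\in A}\Inj(S_x).
\]
It is injective, because $V_O$ and the sets $V_{S_x}$ cover $V_S$, and $\phi'$ agrees with $\phi$ on each $V_{S_x}$. The term indexed by $A$ in \eqref{eq:expansion} is a product of nonnegative functions of the coordinates of the image. Summing over the whole codomain, we find that $A$ contributes at most
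\[
n^{-2|V_S|}\bigl(n^{|V_O|}Z(O)\bigr)^2\prod_{x\in A}\tau\,n^{2|V_{S_x}|}Z(S_x).
\]
The exponent of $n$ here is $2\bigl(|V_O|+\sum_{x\in A}|V_{S_x}|-|V_S|\bigr)$. By Lemma~\ref{lem:regions}(a), applied to a partition with $|A|+1$ parts, it is at most $2(t+1)|A|$. This proves \eqref{eq:variance}.
\end{proof}

The right side of \eqref{eq:variance} involves only proper subsets of $S$. The next bound therefore applies even when $S$ itself is heavy.

\begin{lemma}\label{lem:small-variance}
Let $S$ be a basic region that properly contains no heavy region. If $N\tau M^8\le1$, then $\Var\widehat Z(S)\le2N\tau M^8$.
\end{lemma}

\begin{proof}
Let $A$ be a nonempty antichain. The regions $O_A$ and $S_x$, $x\in A$, are proper subsets of $S$, so Lemma~\ref{lem:product} applies to them. A boundary edge of $O_A$ is either a boundary edge of $S$ or the edge from a node of $A$ to its parent. Hence $b(O_A)\le3+|A|$, and likewise $b(S_x)\le4$. It follows that
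\[
Z(O_A)\le M^{|A|+1}\le M^{2|A|},\qquad Z(S_x)\le M^2.
\]
Since $n^{2(t+1)}\le M^2$, the term indexed by $A$ in \eqref{eq:variance} is at most $(\tau M^8)^{|A|}$. Summing over all nonempty sets of nodes gives
\[
\Var\widehat Z(S)\le(1+\tau M^8)^N-1\le e^{N\tau M^8}-1\le2N\tau M^8.\qedhere
\]
\end{proof}

\subsection{Estimating or Rejecting}\label{sec:algorithm}

We now describe the algorithm. Its parameters are $\Lambda\ge2$ and $\eta,\delta_0\in(0,1)$.
\begin{enumerate}
\item Set $\tau=\delta_0\eta^2/(2NM^8)$.
\item For each basic region $S$, compute the functions $\mu_x$ in \eqref{eq:recursion}, storing only their nonzero values. As soon as some $\widehat Z_x(S)$ exceeds $\Lambda/2$, stop and output $\widehat Z=\infty$.
\item If this never happens, output $\widehat Z=\widehat Z(V(\T))$.
\end{enumerate}

\begin{theorem}\label{thm:algorithm}
For every nonnegative array $W$, the following statements hold.
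\begin{enumerate}
\item[(a)] With probability at least $1-\delta_0$, either $\widehat Z=\infty$ or $|\widehat Z-Z(\Gamma)|\le\eta$.
\item[(b)] $\Pr(\widehat Z=\infty)\le\frac2\Lambda\sum_{(S,x)}Z(S_x)$. The sum is over the pairs consisting of a basic region $S$ and a node $x\in S$, of which there are at most $64n^4$.
\item[(c)] The algorithm always halts in time $n^{O(t)}\bigl(\Lambda/(\eta\delta_0)\bigr)^{O(1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the analysis, define all the variables $\widehat Z_x(S)$ as if the algorithm never stopped early. The output is $\infty$ exactly when one of them exceeds $\Lambda/2$.

(a) If a heavy region exists, let $S^*$ be one that is minimal under inclusion. Otherwise, let $S^*=V(\T)$. In both cases, $S^*$ is basic and properly contains no heavy region. By Lemma~\ref{lem:small-variance}, $\Var\widehat Z(S^*)\le\delta_0\eta^2$. Chebyshev's inequality gives
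\[
|\widehat Z(S^*)-Z(S^*)|\le\eta
\]
with probability at least $1-\delta_0$. Suppose that this event occurs. If $S^*$ is heavy, then $\widehat Z(S^*)>\Lambda-1\ge\Lambda/2$, and the output is $\infty$. If no region is heavy, the output is either $\infty$ or $\widehat Z(S^*)$, and $Z(S^*)=Z(\Gamma)$.

(b) Each $\widehat Z_x(S)$ is nonnegative and has mean $Z(S_x)$. Apply Markov's inequality and a union bound. The number of pairs is at most $4N^3\cdot N\le64n^4$.

(c) Suppose that the algorithm reaches a node $x$ of a region $S$, and let $y$ be a child of $x$. The values of $\mu_y$ sum to at most $(\Lambda/2)n^{|V_{S_y}|}$, since the algorithm did not stop at $y$. Each nonzero value is at least $\tau n^{|V_{S_y}|}$. So $\mu_y$ has at most $\Lambda/\tau$ nonzero values.

Every $\phi$ with $\nu_x(\phi)\ne0$ is the union of a map $B_x\to[n]$ and one map from the support of $\mu_y$ for each child $y$, and $\phi$ determines these maps. There are at most three children. We can thus compute $\nu_x$ by listing at most $n^{t+1}(\Lambda/\tau)^3$ combinations and keeping those whose union is a well-defined injection. Zero entries need no rounding. This is done at most $64n^4$ times, and $1/\tau=n^{O(t)}(\Lambda/(\eta\delta_0))^{O(1)}$.
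\end{proof}

\subsection{Arbitrary Densities and Edge Laws}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Run the algorithm with
\[
\delta_0=\frac\delta3,\qquad \eta=\delta_0\,\frac{(n)_k}{n^k},\qquad \Lambda=\frac{128n^4}{\delta_0},
\]
and output $\widehat L=\frac{n^k}{(n)_k}\widehat Z$. The running time follows from Theorem~\ref{thm:algorithm}(c), since $\eta\ge\delta_0e^{-k^2/n}$ by Lemma~\ref{lem:lr}. Consider the events
\[
\mathcal E_1=\{\widehat L=\infty\},\qquad
\mathcal E_2=\{\widehat L<\infty\text{ and }|\widehat L-L|>\delta_0\}.
\]
Theorem~\ref{thm:algorithm}(b) and the bound $\E_QZ(S_x)\le1$ give $Q(\mathcal E_1)\le128n^4/\Lambda=\delta_0$. Theorem~\ref{thm:algorithm}(a) gives $\Pr(\mathcal E_2\mid Y)\le\delta_0$ for every observation $Y$. In particular, $Q(|\widehat L-L|>\delta)\le\delta$.

Put $\Delta=|\pi L-(1-\pi)|$, so that $\E_Q\Delta\le\pi+(1-\pi)=1$. We split the expectation in \eqref{eq:excess} into three parts.
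\begin{itemize}
\item On $\mathcal E_1$, we have $\psi=1$. If $\psi\ne\psi^*$, then $\pi L\le1-\pi$, and so $\Delta\le1$. This part is at most $Q(\mathcal E_1)\le\delta_0$.
\item The event $\mathcal E_2$ contributes at most $\E_Q[\Delta\Pr(\mathcal E_2\mid Y)]\le\delta_0$.
\item Outside both events, $\psi\ne\psi^*$ forces $1-\pi$ to lie between $\pi L$ and $\pi\widehat L$. Then $\Delta\le|\widehat L-L|\le\delta_0$.
\end{itemize}
Hence $R_\pi(\psi)-R^*_\pi\le3\delta_0=\delta$.
\end{proof}

\subsection{The Sparse Regime}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Put $\ell=\log(2/\delta)$. If $k^2/n\le140(c+1)\ell/\rho^2$, then the test of Theorem~\ref{thm:general} has the required risk and running time. Assume the opposite inequality, and put $a=\rho|E(\Gamma)|$. Since $\Gamma$ has no isolated vertices, $a\ge\rho k/2$. Using also $k\ge k^2/n$, we obtain
\begin{equation}\label{eq:large}
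a^2\ge35\,n(c+1)\ell,\qquad a\ge70\,\ell.
\end{equation}

Let $X$ be the number of observed edges, and reject the null if $X\ge\binom n2p+a/4$. Under $Q$, the mean of $X$ is $\binom n2p$. Under $P$, conditionally on the planted injection, its mean is $\binom n2p+(1-p)a\ge\binom n2p+a/2$. In both cases, $X$ is a sum of independent Bernoulli variables with total variance at most $\sigma^2=cn/2+a$. By Bernstein's inequality and \eqref{eq:large}, each of the two error probabilities is at most
\[
\exp\Bigl(-\frac{(a/4)^2}{2\sigma^2+a/6}\Bigr)
\le\exp\Bigl(-\frac{a^2}{16cn+35a}\Bigr)
\le\exp\Bigl(-\min\Bigl\{\frac{a^2}{32cn},\frac a{70}\Bigr\}\Bigr)\le e^{-\ell}<\delta .
\]
Thus $R_\pi(\psi)\le\delta\le R_\pi^*+\delta$.
\end{proof}

\section{Low-Interface Decompositions of Regions}\label{sec:regions}

It remains to prove Lemma~\ref{lem:regions}. Part (a) is the overlap estimate of \cite[Section~5]{CL26}, which we reprove for completeness. Part (b) is what reduces the variance to polynomially many counts.

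\subsection{The Overlap of a Partition}

\begin{proof}[Proof of Lemma~\ref{lem:regions}(a)]
We use induction on $m$, the case $m=1$ being trivial. Contracting each part turns $S$ into a tree with $m$ nodes. Relabel the parts so that $S_m$ is a leaf of this tree. Then $S'=S\setminus S_m$ is a region, and a single edge $xy$ of $\T$ joins $S'$ to $S_m$.

Let $v\in V_{S'}\cap V_{S_m}$. The nodes whose bags contain $v$ form a subtree that meets both $S'$ and $S_m$. This subtree contains the edge $xy$, so $v\in B_x$. Hence
\[
|V_{S'}|+|V_{S_m}|-|V_S|=|V_{S'}\cap V_{S_m}|\le t+1.
\]
Adding the inductive bound for the partition of $S'$ completes the proof.
\end{proof}

\subsection{Splitting a Region into Basic Regions}

\begin{proof}[Proof of Lemma~\ref{lem:regions}(b)]
We use induction on $b=b(S)$. If $b\le3$, then $S$ is basic. Suppose that $b\ge4$. Choose a boundary edge $f$, and root $S$ at the end of $f$ that lies in $S$. For $x\in S$, let $h(x)$ be the number of boundary edges of $S$, other than $f$, that have an end in $S_x$. At the root, $h$ equals $b-1\ge3$.

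Choose a deepest node $x$ with $h(x)\ge2$. One edge of $\T$ at $x$ is its parent edge, or $f$ if $x$ is the root. There are at most two other edges at $x$. Each is either a boundary edge, which contributes $1$ to $h(x)$, or leads to a child $y$, which contributes $h(y)\le1$. Therefore $h(x)=2$, and $x$ is not the root.

Counting the parent edge of $x$, the region $S_x$ has exactly three boundary edges, so it is basic. The region $S\setminus S_x$ has $b-2+1=b-1\ge3$ boundary edges. By induction, it splits into at most $b-3$ basic regions. Together with $S_x$, this gives at most $b-2$.
\end{proof}

\appendix

\section{A Low-Degree--Statistical Gap for Planted Grids}

A minor-closed class of unbounded treewidth contains every planar graph \cite{RS86}. We show that planted grids have a low-degree gap over a range of densities whose endpoints differ by an unbounded factor. Let $L^{\le D}$ be the orthogonal projection of $L$, in $L^2(Q)$, onto the polynomials of degree at most $D$ in the edge indicators.

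\begin{theorem}\label{thm:grid}
Let $m=\lceil\log n\rceil$, let $\Gamma$ be the $m\times m$ grid, and let $\rho=1$. Suppose that $p=n^{-1/2}/\gamma$, where $3\le\gamma\le\exp((\log n)^{1/4})$, and put $D=\lfloor(\log n)^{3/2}/64\rfloor$. Then
\[
\|L^{\le D}\|_{L^2(Q)}^2=1+o(1)
\qquad\text{and}\qquad
\|P-Q\|_{\mathrm{TV}}=1-o(1).
\]
\end{theorem}

\subsection{Low-Degree Indistinguishability}

We follow the Fourier calculation and the bounded-degree counting of \cite[Section~3 and Appendix~A]{CL26}. Here a subgraph $F\subseteq\Gamma$ is a nonempty set of edges together with their ends. Write $\mathsf v(F)$ and $\mathsf e(F)$ for its numbers of vertices and edges. Let $\Emb(F)$ be the number of injections $V(F)\to V(\Gamma)$ that send edges to edges.

The functions $\chi_J=\prod_{e\in J}(Y_e-p)/\sqrt{p(1-p)}$, for $J\subseteq\binom{[n]}2$, form an orthonormal basis of $L^2(Q)$. If $\phi$ is the planted injection, then
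\[
\E_Q[L\chi_J]=\E_P\chi_J=\Bigl(\frac{1-p}p\Bigr)^{|J|/2}\Pr\bigl(J\subseteq\phi(E(\Gamma))\bigr).
\]
The square of this probability is the probability that $J$ lies in two independent copies of $\Gamma$. A given $F\subseteq\Gamma$ in the first copy lies in the second with probability $\Emb(F)/(n)_{\mathsf v(F)}$. For large $n$, the estimate in Lemma~\ref{lem:lr} gives $(n)_v\ge n^v/2$ for all $v\le m^2$. Parseval's identity therefore yields
\[
\|L^{\le D}\|_{L^2(Q)}^2-1\le2\sum_{F\subseteq\Gamma:\ \mathsf e(F)\le D}\beta(F),
\qquad \beta(F)=p^{-\mathsf e(F)}n^{-\mathsf v(F)}\Emb(F).
\]
The weight $\beta(F)$ is at most the product of the weights of the components of $F$, and these components determine $F$. So the right side is at most $2(e^\theta-1)$, where $\theta$ is the sum of $\beta(F)$ over connected $F\subseteq\Gamma$ with at most $D$ edges. It suffices to show that $\theta=o(1)$.

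Let $F$ be connected, with $v$ vertices and $j$ edges. It is traced by a closed walk of length $2j$, so there are at most $m^24^{2j}$ choices for $F$. Embedding a spanning tree one vertex at a time gives $\Emb(F)\le m^24^j$. If $F$ meets $a$ rows and $b$ columns of the grid, then it has at most $v-a$ horizontal edges and at most $v-b$ vertical edges. Since $ab\ge v$, we get $j\le2v-2\sqrt v$. Thus $v-j/2\ge\sqrt v\ge\sqrt{j/2}$, and
\[
\theta\le m^4\sum_{j=1}^D(64\gamma)^j\,n^{-\sqrt{j/2}}.
\]
For large $n$, we have $\log(64\gamma)\le2(\log n)^{1/4}$, and $\sqrt j\le(\log n)^{3/4}/8$ for $j\le D$. Hence $(64\gamma)^j\le n^{\sqrt j/4}$, and each summand is at most $n^{-2/5}$. This gives $\theta\le m^4Dn^{-2/5}=o(1)$.

\subsection{Statistical Distinguishability}

Under $P$, the observed graph always contains $\Gamma$. The grid has $m^2$ vertices and $2m(m-1)$ edges, so under $Q$ the probability of containing it is at most
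\[
n^{m^2}p^{2m(m-1)}=n^m\gamma^{-2m(m-1)}\le e^{m^2-2m(m-1)}=o(1).
\]
This completes the proof of Theorem~\ref{thm:grid}.\qed

\end{document}
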